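\documentclass{amsart}
\usepackage{amssymb}

\title{Folded paths and Pieri operators in the quantum Bruhat graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\QH{\mathrm{QH}}
\def\HH{\mathrm{H}}
\def\wnot{{w_\mathrm{o}}}
\def\id{\mathrm{id}}
\def\H{\mathcal{H}}
\def\S{\mathfrak{S}}
\def\Fl{\mathrm{Fl}}
\def\s{\sigma}
\def\weight{\mathrm{weight}}
\def\dmin{d_\mathrm{min}}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Postnikov that describe quantum
products of Schubert classes by paths in the quantum Bruhat graph.
The first theorem identifies the unique minimal monomial in such a product,
for any $G/B$. We prove it by folding the graph in half.

The second theorem says that the Schubert coefficients of path Schubert
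polynomials are the Gromov-Witten invariants of the flag manifold.
We prove it by a computation with geometric series, assuming neither the
quantum Pieri formula nor the elementary quantization rule.
Beyond the basic properties of the quantum product, the only quantum input
in either proof is the Chevalley-Monk formula.
\end{abstract}

\maketitle

\section{Introduction}

The 3-point {\it Gromov-Witten invariants\/} of $G/B$ govern the
multiplication of Schubert classes in quantum cohomology. Multiplication by
a divisor class is given by the quantum Chevalley-Monk formula, whose terms
are the edges of the {\it quantum Bruhat graph\/} of Brenti, Fomin, and
Postnikov~\cite{BFP}. Postnikov~\cite{P2} proved two theorems that read
information about arbitrary products from paths in this graph.
This article simplifies the proofs of both.

The first theorem sharpens a result of Fulton and Woodward~\cite{FW}: a
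product of two Schubert classes contains a {\it unique\/} minimal monomial
$q^d$. The difficulty is to show that one of the paths between two given
vertices has a weight dividing the weights of all the others.
The original proof uses the shellability arguments of~\cite{BFP} and an
inspection of the root systems of rank~2. The closest work to ours is a
second proof, by Lenart, Naito, Sagaki, Schilling, and
Shimozono~\cite[Section~8]{LNSSS}, which also covers the parabolic graph.
It is an induction by left multiplication. It rests on diamond lemmas
obtained by lifting the graph to the affine Weyl group, on a lemma that
transports paths case by case, and on a connectivity theorem,
cf.~\cite{HST}. We keep their idea of multiplying on the left, and replace
these three ingredients by a symmetry and a summation.
After an explicit correction of the degrees, the graph consists of two
mirror halves, so paths can be folded into either half.

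The second theorem, the main result of~\cite{P2} in type $A$, expands the
{\it path Schubert polynomials\/} in the Schubert basis. It is a quantum
version of a theorem of Lenart and Sottile~\cite{LS}. In~\cite{P2} it is
deduced quickly from the Cauchy identity and two substantial results: the
elementary quantization rule~\cite{FGP} and the quantum Pieri
formula~\cite{CF,P1}. We assume neither. As in~\cite{P1}, we start from the
quadratic relations of Fomin and Kirillov~\cite{FK} and aim at a recurrence.
(Samuel~\cite{Sam} proves an equivariant extension of the Pieri formula by an
induction that analyzes individual chains.) Our simplification is to write
the sum over Pieri paths as a product of commuting geometric series in
variables of square zero. The recurrence then takes a few lines of algebra,
with no matching of paths. What remains is to notice that certain paths from
the identity have no quantum edges, and to finish with the Cauchy identity
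as in~\cite{P2}.

\section{Quantum cohomology of $G/B$ and folded paths}

This section treats an arbitrary root system. We fix notation, exhibit the
mirror symmetry of the quantum Bruhat graph, and derive the theorem on minimal
monomials from it.
\medskip

Let $G$ be a simply connected complex semisimple group, with Borel subgroup
$B$, root system $\Phi$, positive roots $\Phi_+$, simple roots
$\alpha_1,\dots,\alpha_r$, fundamental weights $\lambda_1,\dots,\lambda_r$,
and Weyl group $W$. We write $h_\beta$ for the coroot of $\beta$, $s_\beta$
for the reflection, $s_i=s_{\alpha_i}$, and $\wnot$ for the longest element.
For $d=\sum d_i\,h_{\alpha_i}$, put $q^d=\prod q_i^{d_i}$ and
$|d|=\sum d_i$, so that $2|d|=\sum_{\gamma\in\Phi_+}\gamma(d)$.
Such vectors are compared coordinatewise.

Let $\chi(\gamma)$ be $0$ for a positive root and $1$ for a negative root.
For $w\in W$ and $\beta\in\Phi_+$, we call $w\to w'=ws_\beta$ an
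{\it arrow}, with {\it degree\/} $d=\chi(w\beta)\,h_\beta$ and {\it jump\/}
\begin{equation}
\ell(w')-\ell(w)+2|d|.
\label{eq:jump}
\end{equation}
Recall that $\ell(w')<\ell(w)$ exactly when $w\beta$ is negative.
Jumps are nonnegative, because $2|h_\beta|\geq\ell(s_\beta)$. Indeed, in
$\sum_{\gamma\in\Phi_+}\gamma(h_\beta)$ the terms with $s_\beta\gamma$
positive cancel under $\gamma\mapsto s_\beta\gamma$, and each of the other
$\ell(s_\beta)$ terms is at least $1$.

The {\it quantum Bruhat graph\/} has vertex set $W$, and its {\it edges\/}
are the arrows of jump~$1$. Edges of nonzero degree are called
{\it quantum}. The degree $d$ of a directed path is the sum of the degrees of
its edges, and its {\it weight\/} is $q^d$. Adding up the jumps, we see that a
path of degree $d$ from $u$ to $v$ has length
\begin{equation}
\ell(v)-\ell(u)+2|d|.
\label{eq:length}
\end{equation}

The quantum cohomology $\QH^*(G/B)$ is a commutative associative graded
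$\Z[q]$-algebra that reduces to $\HH^*(G/B)$ at $q=0$. It has the basis of
Schubert classes $\s_w$, with unit $\s_\id$, and $\deg\s_w=\ell(w)$,
$\deg q_i=2$. The coefficient of $q^d\s_{\wnot w}$ in $\s_u*\s_v$ is the
Gromov-Witten invariant $\langle\s_u,\s_v,\s_w\rangle_d$, which is symmetric
in $u,v,w$. The {\it quantum Chevalley-Monk formula}, due to Peterson and
proved geometrically in~\cite{FW}, reads
\begin{equation}
\s_{s_i}*\s_w=\sum_{\text{edges }w\to ws_\beta}
\lambda_i(h_\beta)\,\weight(w\to ws_\beta)\,\s_{ws_\beta}.
\label{eq:Chevalley}
\end{equation}

Let $\Pi$ consist of the simple roots and the roots $-\theta$, where $\theta$
runs over the highest roots of the irreducible components of $\Phi$.
Fix $\alpha\in\Pi$, and put
$$
s=s_\alpha,\qquad W_\pm=\{w\in W\mid w^{-1}\alpha\in\pm\Phi_+\},\qquad
p=\begin{cases}0&\text{if $\alpha$ is simple,}\\
h_\theta/2&\text{if }\alpha=-\theta.\end{cases}
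$$
The map $w\mapsto sw$ interchanges $W_+$ and $W_-$. Define the
{\it corrected degree\/} of an arrow or a path of degree $d$ from $w$ to $w'$
to be $d+w^{-1}p-(w')^{-1}p$. It is additive along paths.

\begin{lemma}
{\rm (a)} If an edge $w\to w'$ has both ends in $W_+$, or both in $W_-$,
then $sw\to sw'$ is an edge of the same corrected degree.
{\rm (b)} The edges from $W_+$ to $W_-$ are precisely the arrows $w\to sw$,
$w\in W_+$. Their corrected degree is $0$.
\label{le:mirror}
\end{lemma}

\begin{proof}
The function $m(\gamma)=\chi(\gamma)+\gamma(p)$ on roots satisfies
\begin{equation}
m(\alpha)=0,\qquad m(-\alpha)=1,\qquad
m(s\gamma)=m(\gamma)\quad\text{for }\gamma\ne\pm\alpha.
\label{eq:m}
\end{equation}
For simple $\alpha$, this says that $s$ permutes
$\Phi_+\setminus\{\alpha\}$. For $\alpha=-\theta$, recall that
$\gamma(h_\theta)\in\{0,1\}$ for positive $\gamma\ne\theta$. So a root
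$\gamma\neq\pm\theta$ is either fixed by $s$ or has
$m(\gamma)=m(s\gamma)=1/2$.

Since $w^{-1}p-s_\beta w^{-1}p=(w\beta)(p)\,h_\beta$, the arrow
$w\to ws_\beta$ has corrected degree $m(w\beta)\,h_\beta$. Let us correct
the length as well:
$$
L(w)=\sum_{\beta\in\Phi_+}m(w\beta)=\ell(w)+2\,|w^{-1}p|.
$$
The corrections cancel in~(\ref{eq:jump}), so jumps can be computed from
$L$ and the corrected degrees. By~(\ref{eq:m}), we have $L(sw)=L(w)+1$ for
$w\in W_+$. The arrow $w\to sw$ then has $\beta=w^{-1}\alpha$, corrected
degree $0$, and jump $1$.

Now take an arrow $w\to w'=ws_\beta$ with $w'\ne sw$, that is, with
$w\beta\ne\pm\alpha$. By~(\ref{eq:m}), its mirror image $sw\to sw'$ has the
same corrected degree. If $w$ and $w'$ lie in the same half, the two jumps
are equal, which gives~(a). If $w\in W_+$ and $w'\in W_-$, the jump of the
mirror image is smaller by $2$. It is nonnegative, so $w\to w'$ is not an
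edge. This gives~(b).
\end{proof}

\begin{lemma}[{\cite[Lemma~1]{P2}}]
For all $u,v\in W$, the set $D(u,v)$ of degrees of paths from $u$ to $v$ is
nonempty and has a least element $\dmin(u,v)$. The paths of this degree are
exactly the shortest ones.
\label{le:paths}
\end{lemma}

\begin{proof}
The last claim follows from the first by~(\ref{eq:length}). Let $U$ be the
set of $u\in W$ for which the first claim fails for some $v$. Then
$\id\notin U$, since a reduced word for $v$ gives a path of degree $0$ from
$\id$ to $v$. We must show that $U$ is empty.

Fix $\alpha\in\Pi$, and let $w^\pm$ be the element of $\{w,sw\}$ that lies in
$W_\pm$. Each of the two {\it foldings\/} $w\mapsto w^+$ and $w\mapsto w^-$
turns an edge into a path of the same corrected degree. Indeed, by
Lemma~\ref{le:mirror}, an edge inside one half goes to an edge, and an edge
from $W_+$ to $W_-$ collapses to a vertex. An edge $w\to w'$ from $W_-$ to
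$W_+$ is replaced by $sw\to w\to w'$ or by $w\to w'\to sw'$, respectively.

Let $u\in W_+$. A path from $u$ to $v$ folds to a path from $su$ to $v^-$.
Conversely, a path from $su$ to $v^-$ gives a path from $u$ to $v$: fold it
if $v=v^+$, and precede it by the edge $u\to su$ if $v=v^-$. Corrected
degrees are preserved, so $D(u,v)$ is a translate of $D(su,v^-)$. Therefore
$$
u\in U\cap W_+\quad\Longrightarrow\quad su\in U.
$$

Let $\mathrm{ht}$ be the linear function equal to $1$ on the simple roots,
and consider the linear function
$f(\gamma)=\sum_{u\in U}\mathrm{ht}(u^{-1}\gamma)$. In $f(\alpha)$, the term
of each $u\in U\cap W_+$ cancels that of $su$, and all other terms are
negative. Thus $f(\alpha)\leq0$, with equality only if $s_\alpha U=U$.
But a linear combination of all the roots in $\Pi$, with positive
coefficients, is zero. So equality holds for every $\alpha\in\Pi$, and
$WU=U$. As $\id\notin U$, the set $U$ is empty.
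\end{proof}

The summation in the last paragraph takes the place of the transitivity
theorem \cite[Theorem~4.2]{HST}. Arguments of this kind are familiar from
level-zero representations of affine algebras.

Write $\ell(u,v)$ for the length of a shortest path from $u$ to $v$.

\begin{theorem}[{\cite[Theorem~2]{P2}}]
Fix $u,v\in W$, and let $c_w\in\Z[q]$ be the coefficient of $\s_v$ in
$\s_u*\s_w$. Every $c_w$ is divisible by $q^{\dmin(u,v)}$. Some $c_w$ is a
nonzero integer multiple of $q^{\dmin(u,v)}$, and whenever this happens,
$\ell(w)=\ell(u,v)$.
\label{th:minimal}
\end{theorem}

As in~\cite{P2}, we test against a power of the sum of the divisor classes.
Working with an ideal makes the positivity of Gromov-Witten invariants
unnecessary.

\begin{proof}
Put $d=\dmin(u,v)$. The ideal $J\subset\Q[q]$ generated by the $c_w$
consists of the coefficients of $\s_v$ in the products $\s_u*g$,
$g\in\QH^*(G/B)\otimes\Q$. By Borel's theorem the $\s_{s_i}$ generate
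$\HH^*(G/B,\Q)$, so, by induction on degree, every $g$ is a polynomial in
them over $\Q[q]$. By~(\ref{eq:Chevalley}), every element of $J$ is then a
$\Q[q]$-combination of weights of paths from $u$ to $v$, and is divisible by
$q^d$. For $g=(\s_{s_1}+\cdots+\s_{s_r})^{*\ell(u,v)}$, the coefficient is a
nonempty sum, over the shortest paths, of positive multiples of $q^d$.
Hence $J=(q^d)$.

The homogeneous polynomials $c_w/q^d$ thus generate the unit ideal, so one
of them is a nonzero constant. For any such $w$, the grading gives
$\ell(w)=\ell(v)-\ell(u)+2|d|$, which is $\ell(u,v)$ by~(\ref{eq:length}).
\end{proof}

Since $\langle\s_u,\s_v,\s_w\rangle_d$ is also the coefficient of
$q^d\s_{\wnot v}$ in $\s_u*\s_w$, we obtain the following.

\begin{corollary}
The monomial $q^{\dmin(u,\wnot v)}$ occurs in $\s_u*\s_v$ and divides every
monomial that occurs there.
\end{corollary}

\section{Flag manifold and Pieri operators}

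From now on $G/B$ is the flag manifold $\Fl_n$ and $W=S_n$. In this section we
show that the sums over Pieri paths act as quantum multiplications.
Nothing from the previous section is needed except the definitions and
formula~(\ref{eq:Chevalley}).
\medskip

An arrow $w\to ws_{ab}$ swaps the entries in two positions $a<b$, and is
{\it labeled\/} $(a,b)$. It changes the length by $\pm(1+2N)$, where $N$
counts the positions $c$, $a<c<b$, with $w(c)$ between $w(a)$ and $w(b)$.
So it is an edge of weight $1$ when $w(a)<w(b)$ and $N=0$, and a quantum
edge, of weight $q_a\cdots q_{b-1}$, when $w(a)>w(b)$ and $N=b-a-1$.

Let $T_{ab}$ be the $\Z[q]$-linear operator that sends $\s_w$ to
$\weight(w\to ws_{ab})\,\s_{ws_{ab}}$ if this arrow is an edge, and to $0$
otherwise. Put $T_{ba}=-T_{ab}$. By~(\ref{eq:Chevalley}), the operator
$$
X_k=\sum_{b\ne k}T_{kb}=\sum_{b>k}T_{kb}-\sum_{a<k}T_{ak}
$$
is quantum multiplication by $x_k=\s_{s_k}-\s_{s_{k-1}}$, where
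$\s_{s_0}=\s_{s_n}=0$. The following relations are due to Fomin and
Kirillov~\cite{FK}. They can be read off from the commutativity of the
quantum product.

\begin{lemma}
We have $T_{ab}^2=q_a\,\delta_{b,a+1}$ for $a<b$. For distinct indices,
\begin{equation}
T_{ia}T_{jb}=T_{jb}T_{ia},\qquad
T_{ij}T_{jl}=T_{jl}T_{il}+T_{il}T_{ij}.
\label{eq:FK}
\end{equation}
\label{le:FK}
\end{lemma}

\begin{proof}
Two opposite arrows labeled $(a,b)$ are both edges if and only if
$N=0=b-a-1$. This gives the first relation. A product of two of our operators
sends every $\s_w$ to a multiple of $\s_{w\pi}$, for a fixed permutation
$\pi$. Hence the identity $[X_i,X_j]=0$ splits according to $\pi$. The part
with $\pi=s_{ia}s_{jb}$ is $[T_{ia},T_{jb}]=0$. The two 3-cycles on
$\{i,j,l\}$ give $T_{ij}T_{jl}+T_{jl}T_{li}+T_{li}T_{ij}=0$ and its reverse.
\end{proof}

A path with successive labels $(a_1,b_1),\dots,(a_m,b_m)$, $m\geq0$, is a
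{\it $k$-Pieri path\/} if $a_1\leq\dots\leq a_m\leq k$ and the $b_i$ are
distinct and greater than $k$. Define the {\it Pieri operator\/}
$$
\H_k=\H_k(t)=\sum t^m\,T_{a_mb_m}\cdots T_{a_1b_1},
$$
summed over all such sequences of labels. In particular, $\H_n=1$.

Fix $k$. Adjoin central variables $z_b$, $k<b\leq n$, with $z_b^2=0$, and let
$\varphi$ be the linear map that replaces each product of $m$ distinct $z_b$
by $t^m$. Put
$$
A_a=\sum_{b>\max(a,k)}z_b\,T_{ab},\qquad
R_a=(1-A_a)^{-1}=1+A_a+A_a^2+\cdots.
$$
The series are finite. For distinct $a,c\leq k$, the element $z_bT_{ab}$
commutes with $R_c$, because $z_b$ kills all terms of $R_c$ that involve the
index $b$. So $R_1,\dots,R_k$ commute, and
$$
\H_k=\varphi(M),\qquad\text{where } M=R_1\cdots R_k.
$$

The next lemma restates the cyclic relations of~\cite{FK,P1}; we include the
short inductive proof. For $k=n$, we read $q_n$ and all terms containing it
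as $0$.

\begin{lemma}
$\displaystyle\sum_{b>k}z_b\,T_{kb}\,R_k\,T_{kb}=q_k\,z_{k+1}R_{k+1}$.
\label{le:cyclic}
\end{lemma}

\begin{proof}
Write $\tau_b=T_{kb}$. The left-hand side is the sum of
$z_{b_1}\cdots z_{b_m}C(b_1,\dots,b_m)$ over all cyclically ordered nonempty
subsets of $\{k+1,\dots,n\}$, where
$$
C(b_1,\dots,b_m)=\sum_{i=1}^m
\tau_{b_i}\cdots\tau_{b_m}\,\tau_{b_1}\cdots\tau_{b_i}.
$$
For $m\geq2$, put $b=b_1$ and $c=b_2$. Each summand has one factor
$\tau_b\tau_c$, which equals $T_{bc}\tau_b-\tau_cT_{bc}$ by~(\ref{eq:FK}).
Substitute this, and note that $T_{bc}$ commutes with
$\tau_{b_3},\dots,\tau_{b_m}$. The two terms
$\pm\,\tau_c\tau_{b_3}\cdots\tau_{b_m}T_{bc}\tau_b$, from $i=1$ and $i=2$,
cancel, and the others give
$$
C(b,c,b_3,\dots,b_m)=T_{bc}\,C(b,b_3,\dots,b_m)-C(c,b_3,\dots,b_m)\,T_{bc}.
$$
Also $C(b)=q_k\,\delta_{b,k+1}$. By induction, $C$ vanishes unless $k+1$ is
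among its arguments, and
$C(k+1,b_2,\dots,b_m)=q_k\,T_{k+1,b_2}\cdots T_{k+1,b_m}$.
The sum of these terms, with their $z$-monomials, is the right-hand side.
\end{proof}

We now show that the Pieri operators obey the three-term recurrence of the
quantum elementary polynomials~\cite{FGP}, with the variables reversed and
negated.

\begin{lemma}
For $2\leq k\leq n$, we have
$\H_{k-1}=(1-tX_k)\,\H_k+q_k\,t^2\,\H_{k+1}$.
\label{le:recurrence}
\end{lemma}

\begin{proof}
Put $F=R_1\cdots R_{k-1}=(1-A_k)M$. A term of $\H_{k-1}$ has at most one
label of the form $(a,k)$, and $T_{ak}$ commutes with $R_c$ for $c<k$,
$c\ne a$. Hence
\begin{equation}
\H_{k-1}=\varphi(F)+t\sum_{a<k}\varphi(R_aT_{ak}F).
\label{eq:previous}
\end{equation}
Similarly, for $b>k$, the terms of $M$ that contain $z_b$ add up to
$\sum_{a\leq k}z_bR_aT_{ab}M$. The other terms are those that survive in
$z_bM$, so
$$
t\,\H_k=\varphi(z_bM)+t\sum_{a\leq k}\varphi(z_bR_aT_{ab}M).
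$$
Multiply on the left by $T_{kb}$ and sum over $b$:
\begin{equation}
t\sum_{b>k}T_{kb}\,\H_k=\varphi(A_kM)+t\sum_{a\leq k}\varphi(K_aM),
\qquad K_a=\sum_{b>k}z_bT_{kb}R_aT_{ab}.
\label{eq:product}
\end{equation}
Here $A_kM=M-F$. By Lemma~\ref{le:cyclic},
$\varphi(K_kM)=q_k\,t\,\H_{k+1}$. For $a<k$, we move $z_bT_{kb}$ past $R_a$
and apply~(\ref{eq:FK}):
$$
K_a=R_a\sum_{b>k}z_bT_{kb}T_{ab}=R_a(T_{ak}A_k-A_aT_{ak})
=T_{ak}-R_aT_{ak}(1-A_k).
$$
Thus $K_aM=T_{ak}M-R_aT_{ak}F$. In view of~(\ref{eq:previous}),
equation~(\ref{eq:product}) becomes
$$
t\sum_{b>k}T_{kb}\,\H_k=\H_k-\H_{k-1}+t\sum_{a<k}T_{ak}\,\H_k
+q_k\,t^2\,\H_{k+1},
$$
which is the claim.
\end{proof}

Descending induction from $\H_n=1$ now gives what we need.

\begin{corollary}
The operator $\H_k(t)$ is quantum multiplication by an element of
$\QH^*(\Fl_n)[t]$ that reduces to $\prod_{b>k}(1-tx_b)$ at $q=0$.
In particular, the Pieri operators commute.
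\label{co:multiplication}
\end{corollary}

\section{Path Schubert polynomials}

In this section we prove the expansion theorem for path Schubert
polynomials. By Corollary~\ref{co:multiplication}, the operator that generates
them is a multiplication, so it suffices to evaluate it on the unit.
\medskip

For $u,v\in S_n$, the {\it path Schubert polynomial\/} of~\cite{P2} is
$$
\S_{u,v}(y,q)=\sum_{P_1,\dots,P_{n-1}}\ \prod_{k=1}^{n-1}
\weight(P_k)\,y_k^{\,n-k-|P_k|},
$$
where $P_k$ is a $k$-Pieri path, $|P_k|$ is its length, and
$P_1,\dots,P_{n-1}$, traversed in this order, form a path from $u$ to $v$.
Equivalently, $\S_{u,v}$ is the coefficient of $\s_v$ in $\H(y)\,\s_u$, where
$$
\H(y)=\prod_{k=1}^{n-1}y_k^{\,n-k}\,\H_k(1/y_k).
$$
The operator form of the definition in~\cite{P2} lists the factors $T_{ab}$
in the opposite order. This is the same operator, since the $R_a$ commute and
each is unchanged by reversing its words.

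Let $\S_w$ denote the Schubert polynomial of $w$, so that
$\S_w(x_1,\dots,x_n)=\s_w$ in the classical ring $\HH^*(\Fl_n)$.
We use the classical {\it Cauchy identity}~\cite{Mac},
$$
\prod_{i+j\leq n}(x_i+y_j)=\sum_{w\in S_n}\S_{w\wnot}(x)\,\S_w(y).
$$
Duality of flags induces the automorphism of $\HH^*(\Fl_n)$ with
$x_i\mapsto-x_{n+1-i}$ and $\s_w\mapsto\s_{\wnot w\wnot}$. Applying it, we get
\begin{equation}
\prod_{k<b\leq n}(y_k-x_b)=\sum_{w\in S_n}\S_w(y)\,\s_{\wnot w}
\qquad\text{in }\HH^*(\Fl_n)[y].
\label{eq:Cauchy}
\end{equation}

\begin{theorem}[{\cite[Theorem~4]{P2}}]
For all $u,v\in S_n$,
$$
\S_{u,\wnot v}(y,q)=\sum_{w,\,d}
\langle\s_u,\s_v,\s_{\wnot w}\rangle_d\;q^d\,\S_w(y).
$$
\label{th:main}
\end{theorem}

The following observation does the work of the elementary quantization rule.

\begin{lemma}
If $w$ fixes $1,\dots,k$, then every $k$-Pieri path from $w$ has weight $1$
and ends at a permutation that fixes $1,\dots,k-1$.
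\label{le:classical}
\end{lemma}

\begin{proof}
For $a<k<b$ we have $w(a)<w(k)<w(b)$, so no edge labeled $(a,b)$ leaves $w$.
Hence all labels of the path have the form $(k,b)$, which proves the second
claim.

Suppose that the path has a quantum edge, and let $(k,b)$ label the first one.
Before this edge, the entry $w(b)$ stays in position $b$, while the entry in
position $k$ grows from $k$ to a value above $w(b)$. So some earlier edge
$(k,c)$ replaces an entry $e<w(b)$ in position $k$ by one greater than $w(b)$.
That edge has $N=0$, which forces $c<b$. The entry $e$ then stays in position
$c$, between $k$ and $b$. Since $e<w(b)$, the arrow $(k,b)$ cannot be a
quantum edge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Corollary~\ref{co:multiplication}, $\H(y)$ is quantum multiplication by
$\Omega=\H(y)\,\s_\id$, and at $q=0$ the class $\Omega$ reduces
to~(\ref{eq:Cauchy}). To compute $\Omega$, we may apply the commuting Pieri
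operators to $\s_\id$ in the order $k=n-1,n-2,\dots,1$.
Lemma~\ref{le:classical} applies at each step and shows that no $q_i$
appears. Therefore
$$
\H(y)\,\s_u=\Omega*\s_u=\sum_{w\in S_n}\S_w(y)\;\s_{\wnot w}*\s_u.
$$
Take the coefficient of $\s_{\wnot v}$ on both sides.
\end{proof}

The description of all monomials in a quantum product follows as
in~\cite{P2}.

\begin{corollary}
A monomial $q^d$ occurs in $\s_u*\s_v$ if and only if it is the weight of a
path from $u$ to $\wnot v$ whose labels $(a_i,b_i)$ admit integers
$k_1\leq k_2\leq\cdots$ with $a_i\leq k_i<b_i$ and with all pairs $(k_i,b_i)$
distinct.
\end{corollary}

\begin{proof}
The $\S_w$ are linearly independent, so $q^d$ occurs in $\s_u*\s_v$ exactly
when it occurs in $\S_{u,\wnot v}$, a sum without cancellation. The paths in
that sum satisfy the stated condition. Conversely, given a path as stated,
the first relation in~(\ref{eq:FK}) lets us sort the edges with $k_i=k$ into
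a $k$-Pieri path, for each $k$, keeping the endpoints and the weight.
\end{proof}

\end{document}
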